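\documentclass{amsart}

\title[Curved flats]{Short proofs of the basic theorems on curved flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathit{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mylemma}[mytheorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{mydefinition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction}

Isometric immersions of space forms and isothermic surfaces are governed by
one integrable system, that of the {\em curved flats} of Ferus and Pedit
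\cite{FP}. These are the maps into a symmetric space along which the curvature
tensor vanishes. Two theorems are established in \cite{FP}. The main one
constructs curved flats from commuting Lax equations on a finite dimensional
space of polynomials. The other says that a regular curved flat with conjugate
tangent spaces is intrinsically flat. In this paper we give short proofs of
both, in their original generality. No result of \cite{FP} or of the theory of
integrable systems is assumed.

The integration theorem is deduced in \cite{FP} from the R-matrix theory of
\cite{FPPS,BFPP}. The shortest self-contained argument of this kind that we
know is the Adler--Kostant--Symes (AKS) computation of Burstall and Pedit
\cite{BP}, as presented by Brander \cite[Section~3]{Br}; see also
\cite[Section~4]{FP2}. There one shows that certain vector fields on a loop
algebra are equivariant, checks that their flows preserve a finite dimensional
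subspace, and proves a curvature identity for the projections onto two
complementary subalgebras. A second route to curved flats goes through the
Birkhoff factorization \cite[Section~5]{TW}.

We replace those three steps by one expansion. The Lax operator is the
beginning $\mu a+b$ of a series $\mu a+b+\mu^{-1}c+\cdots$ whose sum is a
rescaled value of the given vector field on the finite dimensional Lie algebra
(Section~\ref{sec:spectral}). The derivative of one Lax operator along the flow
of another is then a single bracket, $[c_j,a_i]$. This identifies the curvature
with the polynomial part of a commutator that is known to vanish
(Section~\ref{sec:integrate}). No R-matrix, projection identity, Poisson
structure or factorization is needed. The underlying mechanism is still that of
AKS theory, and we take from it Lemma~\ref{lem:equiv}, the device of subtracting
the whole series from the Lax operator, and the final use of the Jacobi
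identity. Coefficients of commuting series are also compared in
\cite[Section~5]{TW}. Our contribution is the reduction of the whole proof to
three coefficients.

Intrinsic flatness is proved in \cite{FP}, and again in \cite[Section~2]{TW},
by choosing a framing, gauging it into normal form, splitting the
Maurer--Cartan equation and integrating a closed form. We obtain it at one point
at a time from the Gauss equation, whose right hand side turns out to be a
commutator in the isotropy algebra (Section~\ref{sec:geometry}). The same
formula covers Cartan tangent spaces, for which \cite{FP} needs a further
argument from real algebraic geometry. The two algebraic facts involved,
Lemma~\ref{lem:faithful} and \eqref{eq:perp}, are already used in \cite{FP}.
Reading the second fundamental form off an orbit of tangent planes is a familiar
idea in Grassmann geometry; see \cite{Br2,E} for that setting.

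\section{Curvature isotropic maps}

Throughout, $N=G/K$ is a semisimple symmetric space with involution $\sigma$
and symmetric decomposition $\g=\kk+\p$. Its metric, which may be indefinite,
comes from the Killing form $\la\,,\ra$. We identify $T_{eK}N$ with $\p$ and use
the following textbook facts \cite[Chapters X, XI]{KN}. The curvature tensor is
parallel and is given on $\p$ by
\begin{equation}\label{eq:curv}
R^N(X,Y)Z=-[[X,Y],Z].
\end{equation}
Parallel transport along any curve is the differential of an element of $G$.

\begin{mydefinition}[\cite{FP}]
A smooth map $f:M\to N$ with $f^*R^N=0$ is a {\em curved flat}, or
{\em curvature isotropic}. It is {\em regular} if the pulled back metric is
nondegenerate.
\end{mydefinition}

By \eqref{eq:curv}, a map whose tangent spaces are abelian when translated to
$\p$ is a curved flat. The converse, which is needed only in
Section~\ref{sec:geometry}, follows from the next lemma.

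\begin{mylemma}\label{lem:faithful}
An element of $[\p,\p]$ that commutes with $\p$ is zero.
\end{mylemma}

\begin{proof}
The space $\n=\{B\in\kk:[B,\p]=0\}$ is an ideal of $\g$, so the Killing form is
nondegenerate on it. It is orthogonal to $[\p,\p]$, because
$\la[X,Y],B\ra=\la X,[Y,B]\ra$. Hence $\n\cap[\p,\p]=0$.
\end{proof}

\section{Intrinsic geometry of curved flats}\label{sec:geometry}

We call the tangent spaces of $f$ {\em conjugate} if they lie in one $G$-orbit,
that is, if their translates to $\p$ lie in one $K$-orbit. This includes the
hypothesis of \cite{FP}, where the identity component of $K$ is used. Recall
that the orbits of a smooth Lie group action are initial submanifolds
\cite[Section~5]{KMS}: a smooth curve that takes its values in an orbit is
smooth as a curve in that orbit, and so is tangent to it.

\begin{mytheorem}\label{th:flat}
A regular curved flat $f:M\to N$ with conjugate tangent spaces induces a flat
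metric on $M$.
\end{mytheorem}

\begin{proof}
Fix $p\in M$. We may assume $f(p)=eK$ and identify $T_pM$ with a nondegenerate
subspace $\af\subset\p$. It is abelian by \eqref{eq:curv} and
Lemma~\ref{lem:faithful}, so
\begin{equation}\label{eq:perp}
\la[B,Z],W\ra=\la B,[Z,W]\ra=0\qquad(B\in\kk,\ Z,W\in\af).
\end{equation}
Take a curve through $p$ with velocity $X$, and bring the tangent spaces of $f$
along it back to $\p$ by parallel transport in $N$. This gives a curve in the
$K$-orbit of $\af$ in the Grassmannian of $\p$. Its velocity in
$\operatorname{Hom}(\af,\af^\perp)$ is the second fundamental form
$\II(X,\cdot)$. Being tangent to the orbit, this velocity is the normal part of
$\ad B_X|_{\af}$ for some $B_X\in\kk$. By \eqref{eq:perp} there is no tangential
part, so
\begin{equation}\label{eq:II}
\II(X,Z)=[B_X,Z]\qquad(Z\in\af).
\end{equation}
Since $f^*R^N=0$ and $\ad B_X$, $\ad B_Y$ are skew, the Gauss equation reads
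\begin{align*}
\la R^M(X,Y)Z,W\ra
&=\la[B_Y,Z],[B_X,W]\ra-\la[B_X,Z],[B_Y,W]\ra\\
&=-\la[[B_X,B_Y],Z],W\ra .
\end{align*}
This vanishes by \eqref{eq:perp}, because $[B_X,B_Y]\in\kk$.
\end{proof}

\begin{remark}
Conjugacy was used only to obtain \eqref{eq:II}. It can be dispensed with if
$\af$ is a Cartan subspace, that is, maximal abelian in $\p$ and consisting of
semisimple elements.

In that case a generic $H\in\af$ has the same centralizer in $\p$ as $\af$,
namely $\af$ itself. From $\la[B,H],Z\ra=\la B,[H,Z]\ra$ we get
$[\kk,H]=\af^\perp$, so we can choose $B_X\in\kk$ with $\II(X,H)=[B_X,H]$.
Differentiating $f^*R^N=0$ and using Lemma~\ref{lem:faithful} gives, for
$Z\in\af$,
\[
[\II(X,Z),H]=-[Z,\II(X,H)]=-[Z,[B_X,H]]=[[B_X,Z],H].
\]
Thus $\II(X,Z)-[B_X,Z]$ commutes with $H$, and so lies in
$\af\cap\af^\perp=0$. Hence the curvature of a regular curved flat vanishes at
every point where the tangent space is Cartan.
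\end{remark}

\section{The spectral parameter at infinity}\label{sec:spectral}

We first record the usual consequences of equivariance, on $\g$ itself.

\begin{mylemma}\label{lem:equiv}
If $V,W:\g\to\g$ are smooth and $\Ad G$-equivariant, then for $y,Z\in\g$
\[
\dd V_y([y,Z])=[V(y),Z],\qquad [V(y),y]=0,\qquad [V(y),W(y)]=0.
\]
\end{mylemma}

\begin{proof}
For the first identity, differentiate
$V(\Ad_{\exp(-sZ)}y)=\Ad_{\exp(-sZ)}V(y)$ at $s=0$. Putting $Z=y$ gives the
second. In particular $[y,W(y)]=0$, so putting $Z=W(y)$ gives the third.
\end{proof}

Now we recall the data of \cite{FP}. Let $d>0$ be odd and let
\[
\Lambda_d=\Bigl\{\xi=\sum_{n=0}^d\mu^n\xi_n\;:\;\xi_n\in\g,\quad
\xi(-\mu)=\sigma\xi(\mu)\Bigr\}.
\]
Let $V:\g\to\g$ be an $\Ad G$-equivariant polynomial map that is also
$(-\sigma)$-equivariant, meaning $V(-\sigma y)=-\sigma V(y)$. If $V^{(r)}$
denotes its homogeneous part of degree $r$, Ferus and Pedit put
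\[
\tilde V(\xi)=\sum_r(-1)^{r+1}\mu^{1-dr}V^{(r)}(\xi(\mu)).
\]
Their Lax operator, written $(R+\frac12)\tilde V(\xi)$ in \cite{FP}, is the
part $\tilde V(\xi)_+$ of this Laurent polynomial that contains the nonnegative
powers of $\mu$.

The sum has the closed form
\begin{equation}\label{eq:closed}
\tilde V(\xi)=-\mu V(\eta),\qquad \eta=-\mu^{-d}\xi(\mu).
\end{equation}
Since $\eta$ is a polynomial in $\mu^{-1}$, we can write
\begin{equation}\label{eq:expand}
\tilde V(\xi)=\mu a+b+\mu^{-1}c+O(\mu^{-2}),\qquad \tilde V(\xi)_+=\mu a+b,
\end{equation}
where $a,b,c$ are polynomial functions of $\xi$, and $O(\mu^n)$ stands for terms
of degree at most $n$. As $d$ is odd, replacing $\mu$ by $-\mu$ replaces $\eta$
by $-\sigma\eta$, and hence $\tilde V(\xi)$ by $\sigma\tilde V(\xi)$. Therefore
$a\in\p$ and $b\in\kk$.

\section{Integration of the Lax equations}\label{sec:integrate}

The following is the integration theorem of \cite{FP}.

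\begin{mytheorem}\label{th:main}
Let $V_1,\dots,V_k$ be $\Ad G$- and $(-\sigma)$-equivariant polynomial vector
fields on $\g$, let $d>0$ be odd, and let $\xi^\circ\in\Lambda_d$. On a small
ball $U$ about $0\in\Rr^k$ there is exactly one map $\xi:U\to\Lambda_d$ with
\begin{equation}\label{eq:lax}
\frac{\partial\xi}{\partial x^j}=[\xi,\tilde V_j(\xi)_+]\quad(1\le j\le k),
\qquad \xi(0)=\xi^\circ.
\end{equation}
The form $A^\mu=\sum_j\tilde V_j(\xi)_+\,\dd x^j$ equals $A_0+\mu A_1$, where
$A_0$ is $\kk$-valued and $A_1$ is $\p$-valued, and for every $\mu$
\begin{equation}\label{eq:MC}
\dd A^\mu+\tfrac12[A^\mu\wedge A^\mu]=0,\qquad [A_1\wedge A_1]=0.
\end{equation}
Hence $A^\mu=F^{-1}\dd F$ for some $F:U\to G$, and $f=FK:U\to N$ is a curved
flat.
\end{mytheorem}

\begin{proof}
Regard
\[
Q_j=\tilde V_j(\xi)=\mu a_j+b_j+\mu^{-1}c_j+O(\mu^{-2}),\qquad
P_j=\mu a_j+b_j
\]
as functions of $\xi\in\Lambda_d$. By \eqref{eq:closed} and
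Lemma~\ref{lem:equiv}, the elements $\xi,Q_1,\dots,Q_k$ commute with one another.
So, whether $u=\xi$ or $u=Q_i$, we have
\begin{equation}\label{eq:key}
[u,P_j]=[Q_j-P_j,u]=[\mu^{-1}c_j+O(\mu^{-2}),u].
\end{equation}

Take $u=\xi$. Then \eqref{eq:key} shows that the polynomial $[\xi,P_j]$ has
degree less than $d$. Like $\xi$ and $P_j$, it is changed by $\sigma$ when $\mu$
is replaced by $-\mu$. Thus $\xi\mapsto[\xi,P_j]$ is a vector field on
$\Lambda_d$. Let $X_j$ denote differentiation along it.

Take $u=Q_i$. For fixed $\mu\ne0$ we have $X_j\eta=[\eta,P_j]$, so
$X_jQ_i=[Q_i,P_j]$ by \eqref{eq:closed} and Lemma~\ref{lem:equiv}. By
\eqref{eq:key} this is $[c_j,a_i]+O(\mu^{-1})$. Comparing the nonnegative powers
of $\mu$ gives
\[
X_jP_i=[c_j,a_i].
\]
Consequently
\begin{equation}\label{eq:zero}
\begin{split}
X_iP_j-X_jP_i+[P_i,P_j]&=[c_i,a_j]+[a_i,c_j]+[P_i,P_j]\\
&=[Q_i,Q_j]_+=0.
\end{split}
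\end{equation}

The theorem follows from this identity. By the Jacobi identity,
\[
(X_iX_j-X_jX_i)\,\xi=[\xi,\;X_iP_j-X_jP_i+[P_i,P_j]]=0.
\]
The vector fields therefore commute, and composing their flows gives the unique
local solution of \eqref{eq:lax}. Along it $X_j=\partial/\partial x^j$, so
\eqref{eq:zero} is the first equation in \eqref{eq:MC}, with
$A_0=\sum b_j\,\dd x^j$ and $A_1=\sum a_j\,\dd x^j$. The coefficient of $\mu^2$
in \eqref{eq:zero} is $[a_i,a_j]=0$, which is the second. The Maurer--Cartan
equation provides $F$ on the ball $U$. Finally $F^{-1}$ translates
$\partial f/\partial x^j$ to $\mu a_j\in\p$, and these vectors commute, so
$f^*R^N=0$ by \eqref{eq:curv}.
\end{proof}

\begin{remark}
Since $[\xi,P_j]$ has degree less than $d$, the top coefficient $\xi_d$ is
constant. By \eqref{eq:closed},
\[
a_j=-V_j(-\xi_d),\qquad b_j=(\dd V_j)_{-\xi_d}(\xi_{d-1}).
\]
So $a_j$ is constant and $b_j$ is linear in $\xi_{d-1}$. Whatever the degrees of
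the $V_j$, the system \eqref{eq:lax} is therefore at most quadratic in the
remaining coefficients. For $d=1$ it consists of Euler equations of the type
integrated by Manakov \cite{M}.
\end{remark}

\begin{remark}
The metric induced by $f$ is $\mu^2\sum\la a_i,a_j\ra\,\dd x^i\dd x^j$, which has
constant coefficients. If $f$ is regular at $0$, it is thus regular on all of
$U$, and the flow times $x^j$ are flat coordinates. Likewise, if the tangent
space at $0$ is Cartan, then so is every tangent space of $f$.
\end{remark}

\end{document}
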